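\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\Irr}{\mathcal{I}}
\newcommand{\tdlcsc}{t.d.l.c.s.c.\@\xspace}
\newcommand{\lcsc}{l.c.s.c.\@\xspace}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

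\begin{document}

\title[Irreducible normal subgroups and chief factors]{Irreducible normal subgroups and chief factors in locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \textit{Dense normal subgroups and chief factors in locally compact groups}, Reid and Wesolek sort the topologically characteristically simple locally compact second countable groups into seven types. We give a short proof of their theorem. The chief factor on which the theorem depends is found directly, by taking a closed normal subgroup that is minimal subject to meeting a fixed open subgroup in a group of infinite rank. Essentially chief series, normal compressions and extensions of chief blocks are not needed. For totally disconnected groups, we assume only van Dantzig's theorem and the recursion that characterizes the decomposition rank.
\end{abstract}

\maketitle
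\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A characteristically simple finite group is a direct power of a simple group. To see this, one picks a minimal normal subgroup and moves it around by automorphisms. A locally compact group may have no minimal closed normal subgroup, so there the argument cannot begin. C.~Reid and P.~Wesolek \cite{RW_LC} nevertheless obtained a structure theorem, at the end of a theory developed over the three papers \cite{RW_P,RW_EC,RW_LC}. The purpose of this article is to prove their theorem by an argument close to the finite one.

Throughout, \lcsc stands for ``locally compact second countable'', and the prefix t.d.\ for ``totally disconnected''.

\subsection{The structure theorem}

The \textbf{quasi-center} $\QZ(G)$ of a topological group $G$ consists of the elements with open centralizer, and $G$ is \textbf{quasi-discrete} if $\QZ(G)$ is dense. For a set $J$ of closed normal subgroups, let $G_J$ be the closed subgroup that they generate. One calls $G$ a \textbf{quasi-product} of such a set $\mc S$ if $G_{\mc S}=G$ and $\bigcap_{J\in X}G_J=\triv$ for every family $X$ of subsets of $\mc S$ with $\bigcap X=\emptyset$. The decomposition rank $\xi$ is recalled in Section~\ref{sec:rank} and stacking type in Section~\ref{sec:blocks}.

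\begin{thm}[Reid--Wesolek \cite{RW_LC}; see \S\ref{sec:proof}]\label{thm:main}
Every topologically characteristically simple \lcsc group $G$, and so every chief factor of an \lcsc group, falls under exactly one of the following cases:
\begin{enumerate}[(1)]
\item $G$ is abelian;
\item $G$ is non-abelian, totally disconnected and quasi-discrete;
\item $G$ is an elementary \tdlcsc group with $\xi(G)=2$ and $\QZ(G)=\triv$;
\item $G$ is an elementary \tdlcsc group with $\xi(G)=\omega+1$;
\item $G$ is a direct product of copies of a simple Lie group;
\item $G$ is a quasi-product of copies of a topologically simple \tdlcsc group $S$ with $\xi(S)>\omega+1$;
\item $G$ is totally disconnected and of stacking type, with $\xi(G)>\omega+1$.
\end{enumerate}
\end{thm}

\subsection{Irreducible normal subgroups}

We use the following substitute for a minimal normal subgroup.

\begin{defn}
For a closed normal subgroup $M$ of $G$, let $M_*$ be the closed subgroup generated by all closed normal subgroups of $G$ that are properly contained in $M$. We call $M$ \textbf{irreducible} if $M/M_*$ is non-abelian.
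\end{defn}

Irreducible subgroups correspond to the minimally covered chief blocks of \cite{RW_P}. The main difficulty in Theorem~\ref{thm:main} is to show that one exists when $\xi(G)>\omega+1$, that is, when some compactly generated open subgroup has infinite rank.

\begin{thm}[See Section~\ref{sec:existence}]\label{thm:existence}
Let $G$ be a \tdlcsc group with a compactly generated open subgroup $O$ of infinite rank. Among the closed normal subgroups $M$ of $G$ such that $M\cap O$ has infinite rank, there is a minimal one, and every minimal one is irreducible.
\end{thm}

The proof rests on the observation that $N\mapsto N\cap O$ preserves the join of two closed normal subgroups up to a quasi-discrete factor (Lemma~\ref{lem:join}). Such a factor has no effect on whether the rank is finite.

\subsection{Relation to earlier work}

The only previous proof of Theorem~\ref{thm:main} that we know is the original one, which is surveyed in \cite[\S2]{CW}. It starts from the essentially chief series of $O$, constructed in \cite{RW_EC}. Results on normal compressions are used to find a ``robust'' chief block in that series. The block is extended to larger compactly generated open subgroups, by means of their chief series and the refinement theorem of \cite{RW_P}, and then to $G$ by a limit argument. The rank in case (6) comes from a factorization theorem for normal compressions, and case (5) from the theory of pro-Lie groups. None of these steps occurs below; in particular, we never form a chief factor of a proper subgroup of $G$. That theory has other consequences in \cite{RW_LC}, which we do not recover.

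Several of our ingredients are known, and we include proofs so that the whole argument can be checked here. Lemma~\ref{lem:finiteness} is the finiteness principle of Caprace--Monod \cite[Proposition~2.5]{CM} and Reid--Wesolek \cite[\S3]{RW_EC}; our proof is that of \cite{RW_EC} with cosets in place of graphs. The statements of Section~\ref{sec:rank} are special cases of results in \cite{W} and \cite{RW_LC}. Section~\ref{sec:blocks} extracts what we need from \cite[\S\S6--7]{RW_P}, and Proposition~\ref{prop:dichotomy} is a form of the trichotomy in \cite[\S9]{RW_P}. The idea that quasi-discrete factors are the obstacle to passing between $O$ and $G$ comes from the extension argument in \cite[\S8]{RW_LC}. Our contribution is the direct argument of Section~\ref{sec:existence}, and the resulting reduction of the theorem to basic facts about finite rank.

\section{Preliminaries}

\subsection{Notations and definitions}

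Groups are Hausdorff, and $\Aut(G)$ is the group of topological automorphisms of $G$. A non-trivial group $G$ is \textbf{topologically characteristically simple} if its only closed $\Aut(G)$-invariant subgroups are $\triv$ and $G$. A \textbf{simple Lie group} is a connected Lie group with non-abelian simple Lie algebra. We put $[a,b]:=aba\inv b\inv$.

We write $\Norm(G)$, $\U(G)$ and $\K(G)$ for the sets of closed normal, compact open, and compactly generated open subgroups of $G$, respectively. A non-empty family of subgroups is \textbf{directed} if any two members lie in a common member, and \textbf{filtering} if any two contain a common member. The \textbf{discrete residual} $\Res(G)$ is the intersection of the open normal subgroups of $G$. Note that $\Res(H)\le\Res(G)$ for $H\le G$.

\subsection{Generalities on locally compact groups}

Let $G$ be a \tdlcsc group. By van Dantzig's theorem \cite[(7.7)]{HR}, $\U(G)$ is a base of identity neighborhoods; hence so are the open normal subgroups of any $U\in\U(G)$. The family $\K(G)$ is directed with union $G$. We often use that a compactly generated subgroup of a directed union of open subgroups lies in one of them.

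\begin{obs}\label{obs:cover}
Let $N_1,\dots,N_n$ be closed subgroups of $G$ normalized by $U\in\U(G)$. Each compact subset of $N_1\cdots N_nU$ lies in $H_1\cdots H_nU$ for some $H_i\in\K(N_i)$ normalized by $U$.
\end{obs}

\begin{proof}
Cover the set by finitely many cosets $x_1\cdots x_nU$ with $x_i\in N_i$. Let $H_i$ be generated by $N_i\cap U$ and the $U$-conjugates of the elements $x_i$ that occur.
\end{proof}

\begin{lem}\label{lem:finiteness}
Let $O$ be a compactly generated \tdlcsc group, $U\in\U(O)$ and $\mc F\subseteq\Norm(O)$.
\begin{enumerate}[(1)]
\item If $\mc F$ is filtering and $L=\bigcap\mc F$, then $(K\cap U)L\normal O$ for some $K\in\mc F$.
\item If $\mc F$ is directed and $K=\ol{\bigcup\mc F}$, then $(K\cap U)L\normal O$ for some $L\in\mc F$.
\end{enumerate}
In both cases, $K/L$ therefore has a compact open normal subgroup.
\end{lem}

\begin{proof}
Write $O=\grp{F,U}$ with $F$ finite and symmetric, and put $V:=U\cap\bigcap_{f\in F}f\inv Uf$. For $N\in\Norm(O)$, let $\tau(N)$ be the set of cosets in the finite set $U/V$ that meet $N$.

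Suppose that $L\le K$ and $\tau(L)=\tau(K)$. Then $K\cap U=(L\cap U)(K\cap V)$, so $(K\cap U)L=(K\cap V)L$. This group is normalized by $U$, and also by $F$, since $f(K\cap V)f\inv\le K\cap U$ for $f\in F$. It thus suffices to arrange that $\tau(L)=\tau(K)$.

In (1), choose $K\in\mc F$ with $\tau(K)$ minimal. As $\mc F$ is filtering, each coset in $\tau(K)$ meets every member of $\mc F$, and being compact, it meets $L$. In (2), choose $L\in\mc F$ with $\tau(L)$ maximal. Each coset in $\tau(K)$ is open, so it meets some $N\in\mc F$, and we may take $N\ge L$. Then $\tau(N)=\tau(L)$, so the coset meets $L$.
\end{proof}

\section{Groups of finite decomposition rank}\label{sec:rank}

All groups in this section are \tdlcsc groups.

\subsection{Preliminaries}

The \textbf{elementary groups} of \cite{W} form the smallest class of \tdlcsc groups that contains the profinite and the discrete ones and is closed under extensions and countable increasing unions of open subgroups. We use them only through the recursion for their \textbf{decomposition rank} $\xi$ \cite[Theorem~4.7 and Lemma~4.12]{W}. The trivial group has rank $1$. A non-trivial group $G$ is elementary if and only if $\Res(O)$ is elementary for all $O\in\K(G)$, and then $\xi(G)$ is the countable ordinal $\bigl(\sup_{O\in\K(G)}\xi(\Res(O))\bigr)+1$. Non-elementary groups are given rank $\omega_1$, so they count as having infinite rank. Thus no group has rank $\omega$, and for each countable ordinal $\alpha\ge1$,
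\begin{equation}\label{eq:rank}
\xi(G)\le\alpha+1\iff \xi(\Res(O))\le\alpha\text{ for all }O\in\K(G).
\end{equation}

\begin{lem}\label{lem:basic}
Let $G$ be a \tdlcsc group.
\begin{enumerate}[(1)]
\item If $H\le G$ is closed, then $\xi(H)\le\xi(G)$.
\item $\xi(G)\le\omega+1$ if and only if every $O\in\K(G)$ has finite rank.
\item If $G$ is compact or quasi-discrete, then $\xi(G)\le2$. This applies in particular to discrete groups and to abelian groups.
\item If $N\in\Norm(G)$ and $G/N$ both have finite rank, then so does $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $1<\xi(G)<\omega_1$, and we induct on $\xi(G)$. Each $P\in\K(H)$ lies in some $O\in\K(G)$, and $\xi(\Res(P))\le\xi(\Res(O))$ by induction. Now apply \eqref{eq:rank}.

(2) By \eqref{eq:rank}, $\xi(G)\le\omega+1$ if and only if each $\Res(O)$ has finite rank. By (1) and \eqref{eq:rank}, $\xi(\Res(O))\le\xi(O)\le\xi(\Res(O))+1$.

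(3) In either case $G=\QZ(G)U$ for some $U\in\U(G)$, so each $O\in\K(G)$ lies in $\grp{F,U}$ for a finite $F\subseteq\QZ(G)$. All small enough open normal subgroups of $U$ centralize $F$ and so are normal in $\grp{F,U}$. Hence $\Res(O)=\triv$.

(4) Let $m:=\xi(N)$ and let $\pi:G\to G/N$ be the projection. We show by induction on $k$ that $\xi(G/N)\le k$ implies $\xi(G)\le m+k-1$. This is clear for $k=1$. For $k\ge2$ and $O\in\K(G)$, the group $\Res(O)$ lies in $\pi\inv(\Res(\pi(O)))$, which has rank at most $m+k-2$ by induction. Apply (1) and \eqref{eq:rank}.
\end{proof}

From now on we use part (1) without comment.

\subsection{Stability of finite rank}

\begin{lem}\label{lem:cocompact}
Let $N\le G$ be closed and normalized by $U\in\U(G)$. If $\xi(N)\le k$ with $2\le k<\omega$, then $\xi(NU)\le k$.
\end{lem}

\begin{proof}
By Observation~\ref{obs:cover} and \eqref{eq:rank}, it suffices to show that $\Res(HU)\le\Res(H)$ for each $H\in\K(N)$ normalized by $U$. Let $W_0$ be an open normal subgroup of $H$. It contains $H\cap V_0$ for some open $V_0\normal U$, so $W:=\bigcap_{u\in U}uW_0u\inv$ is open in $H$ and normal in $HU$. Now $H/W$ is a finitely generated discrete normal subgroup of $HU/W$, so its centralizer is open. For all small enough open $V\normal U$ we thus have $[V,H]\le W$, which makes $WV$ an open normal subgroup of $HU$. Hence $\Res(HU)\le\bigcap_VWV=W\le W_0$.
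\end{proof}

\begin{lem}\label{lem:quotient}
If $\pi:G\to Q$ is a quotient homomorphism and $\xi(G)\le k<\omega$, then $\xi(Q)\le k$.
\end{lem}

\begin{proof}
We induct on $k$, the case $k=1$ being clear. Given $P\in\K(Q)$, take $O\in\K(G)$ with $P\le\pi(O)$ and put $R:=\Res(O)$. For any $U\in\U(O)$, Lemma~\ref{lem:finiteness}(1), applied to the open normal subgroups of $O$, shows that $RU$ contains an open normal subgroup of $O$. Hence $\Res(P)\le\pi(RU)$. If $k=2$, then $R=\triv$, and letting $U$ shrink gives $\Res(P)=\triv$. If $k\ge3$, then $\xi(RU)\le k-1$ by Lemma~\ref{lem:cocompact}, so $\xi(\pi(RU))\le k-1$ by induction. In both cases $\xi(\Res(P))\le k-1$, as \eqref{eq:rank} requires.
\end{proof}

\begin{cor}\label{cor:product}
If $N_1,\dots,N_n\in\Norm(G)$ have finite rank and $U\in\U(G)$, then $N_1\cdots N_nU$ has finite rank.
\end{cor}

\begin{proof}
If $P$ is an open subgroup of finite rank, then so is $N_iP$, by Lemmas~\ref{lem:basic}(4) and~\ref{lem:quotient}, since $N_iP/N_i$ is a quotient of $P$. Start with $P=U$ and repeat.
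\end{proof}

\begin{cor}\label{cor:rank2}
A topologically characteristically simple group $G$ of finite rank has rank $2$.
\end{cor}

\begin{proof}
Suppose that $k:=\xi(G)\ge3$ and fix $U\in\U(G)$. The directed union of the groups $\Res(O)$ for $O\in\K(G)$ is non-trivial and $\Aut(G)$-invariant, hence dense. So $G$ is the directed union of the open subgroups $\Res(O)U$ with $U\le O\in\K(G)$. These have rank at most $k-1$ by Lemma~\ref{lem:cocompact}. Each $P\in\K(G)$ lies in one of them, so $\xi(\Res(P))\le k-2$. Then $\xi(G)\le k-1$, a contradiction.
\end{proof}

\section{Existence of irreducible subgroups}\label{sec:existence}

\begin{lem}\label{lem:join}
Let $O$ be an open subgroup of a topological group $G$ and let $A,B\in\Norm(G)$. Put $K:=\ol{AB}\cap O$ and $L:=\ol{(A\cap O)(B\cap O)}$. Then $K/L$ is quasi-discrete.
\end{lem}

\begin{proof}
Take $a\in A$ and $b\in B$ with $ab\in O$. In the identity
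\[
[w,ab]=[w,a]\cdot a[w,b]a\inv,
\]
the two factors on the right lie in $A$ and in $B$ respectively, and both lie in $O$ when $w$ is close to $1$. For such $w$ we have $[w,ab]\in L$, so $abL\in\QZ(K/L)$. Since $O$ is open, $AB\cap O$ is dense in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Call $N\in\Norm(G)$ \textbf{small} if $N\cap O$ has finite rank, and \textbf{large} otherwise. Thus $\triv$ is small and $G$ is large. Note that the factors $K/L$ given by Lemmas~\ref{lem:finiteness} and~\ref{lem:join} have finite rank, by Lemma~\ref{lem:basic}(3) and (4). In either lemma, therefore, if $L$ has finite rank, then so does $K$.

Let $\mc C$ be a non-empty chain of large subgroups. Lemma~\ref{lem:finiteness}(1), applied to $\{N\cap O\mid N\in\mc C\}$, shows that $\bigcap\mc C$ is large. By Zorn's lemma, minimal large subgroups exist. Let $M$ be any one of them.

If $A$ and $B$ are small, then so is $\ol{AB}$. Indeed, for $U\in\U(O)$, the group $\ol{(A\cap O)(B\cap O)}$ lies in $(A\cap O)(B\cap O)U$, which has finite rank by Corollary~\ref{cor:product} applied in $O$. By Lemma~\ref{lem:join}, $\ol{AB}\cap O$ has finite rank as well.

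The family $\mc D:=\{N\in\Norm(G)\mid N<M\}$ consists exactly of the small subgroups contained in $M$, so it is directed. As $O$ is open, $M_*\cap O$ is the closure of $\bigcup_{N\in\mc D}(N\cap O)$. Lemma~\ref{lem:finiteness}(2) now shows that $M_*$ is small. Since $M$ is large, $(M\cap O)/(M_*\cap O)$ has infinite rank and in particular is non-abelian. This group embeds in $M/M_*$, so $M$ is irreducible.
\end{proof}

\section{Chief factors and blocks}\label{sec:blocks}

Stacking type is defined in terms of chief blocks. Here we recall the definition and restate it in terms of irreducible subgroups. In this section $G$ is any topological group.

\subsection{Preliminaries}

A \textbf{chief factor} of $G$ is a quotient $K/L$, where $L<K$ are members of $\Norm(G)$ with no member strictly between them. Its centralizer is the closed normal subgroup $\CC_G(K/L):=\{g\in G\mid [g,K]\subseteq L\}$. Two chief factors $K/L$ and $K'/L'$ are \textbf{associated} if
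\[
\ol{KL'}=\ol{K'L},\qquad K\cap\ol{LL'}=L,\qquad K'\cap\ol{LL'}=L'.
\]

\begin{lem}\label{lem:association}
Let $K/L$ be a non-abelian chief factor of $G$ with centralizer $C$.
\begin{enumerate}[(1)]
\item A non-abelian chief factor $K'/L'$ is associated to $K/L$ if and only if its centralizer is $C$.
\item For $N\in\Norm(G)$, we have $N\nleq C$ if and only if $K/L$ is associated to a non-abelian chief factor $A/B$ with $A\le N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the factors are associated, both embed densely and $G$-equivariantly in $\ol{KL'}/\ol{LL'}$, so both have the same centralizer as that group. Conversely, suppose that $\CC_G(K'/L')=C$. As $K\cap C=L$ and $\ol{LL'}\le C$, we have $K\cap\ol{LL'}=L$. As $K\nleq C$, we have $[K,K']\nleq L'$, so $K'=\ol{[K,K']L'}\le\ol{KL'}$. The three equations follow by symmetry.

(2) If $A/B$ exists, then $A\nleq C$ by (1). Conversely, suppose that $N\nleq C$, and put $B:=N\cap L$ and $A:=\ol{[N,K]B}$. Then $B<A\le N\cap K$ and $A\cap L=B$. Any $P\in\Norm(G)$ with $B<P\le A$ satisfies $\ol{PL}=K$. Since $[N,L]\le P$, this gives $[N,K]\le P$, so $P=A$. Thus $A/B$ is chief and $\ol{AL}=K$. It follows that $A/B$ is non-abelian and associated to $K/L$.
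\end{proof}

An association class $\mf a=[K/L]$ of non-abelian chief factors is a \textbf{chief block}. Blocks are ordered by inclusion of their centralizers. A subgroup $N\in\Norm(G)$ \textbf{covers} $\mf a$ if it satisfies the equivalent conditions of Lemma~\ref{lem:association}(2), and $\mf a$ is \textbf{minimally covered} if there is a least such $N$. The set of minimally covered blocks is written $\mf B_G^{\min}$.

\begin{defn}[\cite{RW_P}]
A topologically characteristically simple group $G$ has \textbf{stacking type} if $\mf B_G^{\min}$ is non-empty and any $\mf a,\mf b\in\mf B_G^{\min}$ satisfy $\phi.\mf a<\mf b$ for some $\phi\in\Aut(G)$.
\end{defn}

\subsection{Minimally covered blocks}

Let $\Irr(G)$ be the set of irreducible subgroups of $G$, ordered by inclusion. For $M\in\Irr(G)$, the factor $M/M_*$ is non-abelian and chief. Its centralizer $C_M$ satisfies
\begin{equation}\label{eq:cover}
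N\nleq C_M\iff M\le N\qquad\text{for all }N\in\Norm(G).
\end{equation}
Indeed $M\nleq C_M$, while if $M\nleq N$, then $[N,M]\le N\cap M\le M_*$.

\begin{lem}\label{lem:dictionary}
The map $M\mapsto[M/M_*]$ is an $\Aut(G)$-equivariant order isomorphism from $\Irr(G)$ onto $\mf B_G^{\min}$.
\end{lem}

\begin{proof}
Equivariance is clear, and by \eqref{eq:cover}, $M$ is the least subgroup covering $[M/M_*]$. For $M,M'\in\Irr(G)$, two applications of \eqref{eq:cover} give
\[
M\le M'\iff M'\nleq C_M\iff C_M\le C_{M'}.
\]
For surjectivity, let $M$ be the least subgroup covering a block with centralizer $C$, and take a representative $K/L$ with $K\le M$. Minimality gives $K=M$ and $M_*\le M\cap C=L$. Since $L<M$, also $L\le M_*$, so $K/L=M/M_*$.
\end{proof}

\section{Characteristically simple groups}

\subsection{Groups with an irreducible subgroup}

\begin{prop}\label{prop:dichotomy}
Let $G$ be a topologically characteristically simple group with $\Irr(G)\neq\emptyset$. Then either $G$ has stacking type, or $G$ is a quasi-product of copies of a non-abelian topologically simple group, but not both.
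\end{prop}

\begin{proof}
Suppose first that $M_*\ne\triv$ for every $M\in\Irr(G)$, and take $M,M'\in\Irr(G)$. The closed characteristic subgroup $\bigcap_{\phi\in\Aut(G)}C_{\phi(M)}$ does not contain $M$, so it is trivial. Hence $M'_*\nleq C_{\phi(M)}$ for some $\phi$, and \eqref{eq:cover} gives $\phi(M)\le M'_*<M'$. By Lemma~\ref{lem:dictionary}, $G$ has stacking type.

Otherwise $G$ has a non-abelian minimal closed normal subgroup $S$. Let $\mc S$ be its $\Aut(G)$-orbit, so that $G_{\mc S}=G$. Distinct members of $\mc S$ meet trivially and hence commute. A closed normal subgroup of $S$ therefore has dense normalizer and is normal in $G$, so $S$ is topologically simple. If $X$ is a family of subsets of $\mc S$ with $\bigcap X=\emptyset$, then $\bigcap_{J\in X}G_J$ centralizes every member of $\mc S$. It thus lies in the center of $G$, which is a proper closed characteristic subgroup and so is trivial. Hence $G$ is a quasi-product of $\mc S$.

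Finally, a non-abelian topologically simple closed normal subgroup is a minimal element of $\Irr(G)$. If $G$ has stacking type, then $\Irr(G)$ has no minimal element, by Lemma~\ref{lem:dictionary}.
\end{proof}

\begin{lem}\label{lem:factor_rank}
If a \tdlcsc group $G$ is a quasi-product of groups of rank at most $\omega+1$, then $\xi(G)\le\omega+1$.
\end{lem}

\begin{proof}
Fix $U\in\U(G)$ and let $O\in\K(G)$. The factors generate a dense subgroup, so $O\le S_1\cdots S_nU$ for some distinct factors $S_i$. These meet pairwise trivially, so they commute. By Observation~\ref{obs:cover}, $O$ lies in an open subgroup $P=H_1\cdots H_nU$, where $H_i\in\K(S_i)$ is normalized by $U$ and hence is normal in $P$. Each $H_i$ has finite rank by Lemma~\ref{lem:basic}(2), so $P$ and $O$ have finite rank by Corollary~\ref{cor:product}. Apply Lemma~\ref{lem:basic}(2) again.
\end{proof}

\subsection{Connected groups}

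Here we use three classical facts.
\begin{enumerate}[(a)]
\item A connected locally compact group has arbitrarily small compact normal subgroups with Lie quotient (Gleason--Yamabe; see \cite[Theorem~4.6]{MZ}).
\item A connected Lie group that is not solvable has a quotient that is a simple Lie group and is simple as an abstract group. (Factor out the radical, then the center, then all but one of the simple factors.)
\item A continuous bijective homomorphism from an \lcsc group to a locally compact group is a homeomorphism \cite[(5.29)]{HR}.
\end{enumerate}

\begin{prop}\label{prop:connected}
A connected, non-abelian, topologically characteristically simple \lcsc group $G$ is a direct product of copies of a simple Lie group.
\end{prop}

\begin{proof}
Take a compact normal subgroup $W\ne G$ with $G/W$ a Lie group. Since $[G,G]$ is dense, $G/W$ is not solvable, so it has a quotient $S$ as in (b). The set $\mc C:=\{C\in\Norm(G)\mid G/C\simeq S\}$ is non-empty and $\Aut(G)$-invariant, so the diagonal map $d:G\to P:=\prod_{C\in\mc C}G/C$ is injective. If $C_0,\dots,C_n\in\mc C$ are distinct, then each of $C_1,\dots,C_n$ maps onto the non-abelian simple group $G/C_0$. So does their iterated commutator, which lies in $C_1\cap\dots\cap C_n$. Hence $G$ maps onto every finite subproduct of $P$, and $d(G)$ is dense.

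The compact group $d(W)$ is therefore normal in $P$. Taking commutators shows that it contains each factor to which it projects non-trivially, so $d(W)=\prod_{C\in\mc C_0}G/C$ for some $\mc C_0\subseteq\mc C$. The Lie group $G/W$ maps onto every finite product of the remaining factors, so there are at most $\dim(G/W)$ of them. Thus $d$ is onto and $P$ is locally compact. By (c), $G\simeq P$.
\end{proof}

\subsection{The seven types}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A chief factor is topologically characteristically simple, because a closed characteristic subgroup of it lifts to a closed normal subgroup of the ambient group. So let $G$ be a topologically characteristically simple \lcsc group. Its identity component is $G$ or $\triv$. In view of case (1) and Proposition~\ref{prop:connected}, we may assume that $G$ is non-abelian and totally disconnected.

If $\xi(G)$ is finite, then $\xi(G)=2$ by Corollary~\ref{cor:rank2}. The characteristic subgroup $\QZ(G)$ is dense or trivial, giving (2) or (3). If $\xi(G)=\omega+1$, we have (4). Otherwise $\xi(G)>\omega+1$, and $\Irr(G)\ne\emptyset$ by Lemma~\ref{lem:basic}(2) and Theorem~\ref{thm:existence}. By Proposition~\ref{prop:dichotomy}, either (7) holds, or $G$ is a quasi-product of copies of a topologically simple group $S$. In the latter case $\xi(S)>\omega+1$ by Lemma~\ref{lem:factor_rank}, so (6) holds.

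It remains to see that the cases are exclusive. In case (6), $S$ is a totally disconnected normal subgroup that is non-abelian by Lemma~\ref{lem:basic}(3). A connected group has no such subgroup, so $G$ is totally disconnected, with $\xi(G)\ge\xi(S)>\omega+1$. A totally disconnected abelian group equals its quasi-center and has rank at most $2$, so only (1) allows $G$ to be abelian. Of the other cases, only (5) allows $G$ to be connected. The rank is $2$ in (2) and (3), is $\omega+1$ in (4), and is larger in (6) and (7). The quasi-center separates (2) from (3). Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:dichotomy} separate (6) from (7).
\end{proof}

\end{document}
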